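\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[left=2cm, right=2cm, top=2cm]{geometry}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\X{\mathbb{X}}
\def\O{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}
\def\cU{\mathcal{U}}
\def\cC{\mathcal{C}}
\def\bd{\mathbf{d}}
\def\one{\mathbf{1}}
\def\up{\underline{p}}
\def\ua{{\underline{\alpha}}}
\def\ub{{\underline{\beta}}}
\def\ug{{\underline{\gamma}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
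\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title[Line bundles and Kac polynomials]{Flags in line bundles and Kac polynomials for canonical algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Plamondon and Schiffmann that the absolutely indecomposable modules of given dimension over an almost concealed-canonical algebra are counted by a polynomial with integer coefficients, which depends only on the combinatorial type of the algebra. The structure theory of the spherical Hall algebra is replaced by a single recursion, whose only input is the number of points of a projective space.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kac \cite{K}, the absolutely indecomposable representations of a quiver over $\F_q$ with a given dimension vector are counted by a polynomial in $q$ with integer coefficients. For quivers with relations there is no such theorem in general. Plamondon and Schiffmann \cite{PS} found that it does hold for Ringel's canonical algebras and for squid algebras, and more generally for the endomorphism algebras of all tilting sheaves on weighted projective lines. These are the \textit{almost concealed-canonical algebras}; the definitions are recalled in Section~3. The purpose of this note is to give a short proof of their result.

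\begin{theo}[Plamondon--Schiffmann]\label{T:main}
Let $C$ be an almost concealed-canonical algebra over a finite field $k$, and let $\bd\in K_0^+(\md C)$. There is a unique polynomial $A_{\bd,C}\in\Z[x]$ such that, for every finite extension $l$ of $k$, the number of isomorphism classes of absolutely indecomposable $C\otimes_k l$-modules of dimension $\bd$ is $A_{\bd,C}(|l|)$. It depends on $C$ only through the combinatorial type of $C$.
\end{theo}

The proof in \cite{PS}, which is the only one we know of, follows Schiffmann's method for curves \cite{S}. It reduces the problem to counting flags of sheaves in the two halves $\cT,\cF$ of a torsion pair, and the difficulty lies in that count. In \cite{PS} it is handled by two theorems of Lin \cite{Lin}: the spherical Hall algebra contains the characteristic functions of the Harder--Narasimhan strata, and it has a generic form as a bialgebra with a Hopf pairing. The second of these rests on a shuffle presentation. Integrality of the coefficients is then deduced from a theorem of Katz \cite[Appendix]{HRV}.

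We keep the reduction to flags, but use none of these theorems and no notion of stability. Let $\cU$ be the torsion class defined by a twist of the canonical tilting bundle. This bundle is a sum of line bundles $L$. For $G\in\cU$ the number of maps $L\to G$ is given by the Euler form. Sorting these maps by their image expresses the number of flags in $\cU$ through smaller numbers of the same kind and numbers of flags \textit{in $L$ itself}. Flags in a line bundle form a product of projective spaces, so this recursion, formula (\ref{E:rec}), counts the flags in $\cU$. For a sufficiently negative twist, the counts for $\cT$ and $\cF$ follow by the torsion pair argument of \cite{PS}.

Sorting maps by their image is a device of Engel and Reineke \cite{ER} and of Bridgeland \cite{Br}, and maps from negative line bundles also occur in Lin's proof. What we add is the observation that, applied to flags and to all the summands $L$ together, this device suffices. The remaining counting steps are adapted from \cite{F}, \cite{MS} and \cite{S}. They are credited where they occur and are proved in full.

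\section{Recollections on weighted projective lines}

\paragraph{\textbf{2.1.}} Throughout, $k$ is a finite field with $q$ elements. Let $\X$ be the weighted projective line over $k$ with weights $\up=(p_1,\ldots,p_N)$ at $N$ distinct $k$-points of $\mathbb{P}^1$. Its line bundles $\O(\vec u)$ are indexed by the abelian group with generators $\vec x_1,\ldots,\vec x_N,\vec c$ and relations $p_i\vec x_i=\vec c$. Each element has a unique expression
$$\vec u=\sum_i u_i\vec x_i+\lfloor\vec u\rfloor\,\vec c,\qquad 0\le u_i<p_i,\quad \lfloor\vec u\rfloor\in\Z.$$
We write $\vec u\le\vec v$ if $\lfloor\vec v-\vec u\rfloor\ge0$. This is a partial order, and $\vec u\le\vec v$ implies $\lfloor\vec u\rfloor\le\lfloor\vec v\rfloor$. Put $\vec\omega=(N-2)\vec c-\sum_i\vec x_i$. We need the following basic facts, due to Geigle and Lenzing \cite{GL} (see \cite{CK} for an account over an arbitrary field).
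\begin{enumerate}
\item[(a)] The category $\Coh(\X)$ is abelian and hereditary, its $\Hom$ and $\Ext^1$ spaces are finite-dimensional, and $\Ext^1(G,H)^*\simeq\Hom(H,G(\vec\omega))$.
\item[(b)] A nonzero subsheaf of a line bundle is a line bundle, a nonzero map between line bundles is injective, and $\dim\Hom(\O(\vec u),\O(\vec v))=\max(0,\lfloor\vec v-\vec u\rfloor+1)$.
\item[(c)] The bundle $\bigoplus_{0\le\vec u\le\vec c}\O(\vec u)$ is tilting (see \textbf{3.1}), and the classes of its summands form a basis of the Grothendieck group $K_0$ of $\Coh(\X)$.
\end{enumerate}

\vspace{.1in}

\paragraph{\textbf{2.2.}} We write $\overline G$ for the class of $G$, and $\langle G,H\rangle=\dim\Hom(G,H)-\dim\Ext^1(G,H)$ for the Euler form. From (a) and (b) one gets $\langle\O(\vec u),\O(\vec v)\rangle=\lfloor\vec v-\vec u\rfloor+1$. The Euler form is unitriangular in the basis (c), hence unimodular. It follows that $K_0$, its Euler form and the classes of all line bundles depend only on $\up$. The same formula shows that distinct line bundles have distinct classes, and that
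\begin{equation}\label{E:twist}
\langle\alpha,\O(\vec v+\vec c)\rangle=\langle\alpha,\O(\vec v)\rangle+\rk\alpha\qquad(\alpha\in K_0).
\end{equation}

\section{Tilting sheaves and their torsion pairs}

\paragraph{\textbf{3.1.}} A sheaf $T$ is \textit{tilting} if $\Ext^1(T,T)=0$ and its direct summands generate $\mathcal D^b(\Coh(\X))$. An \textit{almost concealed-canonical algebra} is an algebra $C=\End(T)$ with $T$ tilting. By the tilting theorem (see \cite{GL}, \cite{CK}, \cite{Me}), $C$ has finite global dimension and $\RHom(T,-)$ is an equivalence from $\mathcal D^b(\Coh(\X))$ to $\mathcal D^b(\md C)$. We identify these two categories and their Grothendieck groups. Up to Morita equivalence we may and do assume that $T=T_1\oplus\cdots\oplus T_r$, with the $T_i$ indecomposable and pairwise non-isomorphic. They are the indecomposable projective $C$-modules.

Let $S_1,\ldots,S_r$ be the simple modules. The matrix $\langle T_i,S_j\rangle=\delta_{ij}\dim\End(S_j)$ expresses a unimodular form in two bases of $K_0$, so $\End(S_j)=k$ for all $j$. Thus $C$ is given by a quiver with relations, a module of class $\alpha$ has dimension vector $(\langle T_i,\alpha\rangle)_i$, and the monoid $K_0^+(\md C)$ of classes of modules is
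$$\Gamma_T=\{\alpha\in K_0\;|\;\langle T_i,\alpha\rangle\ge0\text{ for all }i\}\simeq\N^r.$$
We put $\ell(\alpha)=\langle T,\alpha\rangle$, which for a module is its total dimension, and
$$\cT=\{G\in\Coh(\X)\;|\;\Ext^1(T,G)=0\},\qquad\cF=\{G\in\Coh(\X)\;|\;\Hom(T,G)=0\}.$$
The next lemma is standard.

\begin{lem}\label{L:tilt}
\begin{enumerate}
\item[i)] The $C$-modules are exactly the objects $G\oplus H[1]$ with $G\in\cT$, $H\in\cF$. In particular, nonzero sheaves in $\cT$ have class in $\Gamma_T\setminus\{0\}$, nonzero sheaves in $\cF$ have class in $-\Gamma_T\setminus\{0\}$, and each of $\cT,\cF$ has finitely many objects of a given class up to isomorphism.
\item[ii)] The category $\cT$ is closed under quotients and extensions, $\cF$ is closed under subsheaves and extensions, and $\Hom(\cT,\cF)=0$. Every sheaf has a unique subsheaf in $\cT$ with quotient in $\cF$.
\end{enumerate}
\end{lem}

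\begin{proof}
By heredity, every object of $\mathcal D^b(\Coh(\X))$ is a sum of shifted sheaves $G[j]$. For $G\neq0$, the complex $\RHom(T,G[j])$ is concentrated in degree zero exactly when $j=0$ and $G\in\cT$, or $j=1$ and $G\in\cF$. This gives i). The closure properties follow from the long exact sequence, and $\Hom(\cT,\cF)=0$ because modules have no extensions of negative degree. The sum $G'$ of the images of all maps $T\to G$ is a quotient of a power of $T$, so it lies in $\cT$. The long exact sequence then gives $G/G'\in\cF$. Uniqueness follows from $\Hom(\cT,\cF)=0$.
\end{proof}

\paragraph{\textbf{3.2.}} The \textit{combinatorial type} of $C$, as defined in \cite{PS}, consists of $\up$ and the two submonoids of $K_0$ formed by the classes of objects of $\cT$ and of $\cF[1]$. We shall work with the \textit{numerical type}, by which we mean $(\up,\{\overline{T_1},\ldots,\overline{T_r}\})$. The combinatorial type determines the numerical type. Indeed, the sum of the two submonoids is the free monoid $\Gamma_T$, and the $\overline{T_i}$ are dual to its basis under the Euler form.

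The numerical type is unchanged by a finite extension $l$ of $k$. Indeed, $\Hom$ and $\Ext^1$ commute with extension of scalars, and the summands of $T\otimes l$ still generate the bundle in (c). So $T\otimes l$ is tilting, its endomorphism algebra $C\otimes l$ has the same quiver and relations as $C$, and its indecomposable summands $T_i\otimes l$ have the same classes as the $T_i$.

From now on we fix a numerical type, and call \textit{realization} any triple $(k,\X,T)$ of this type, over any finite field. Let
$$R=\Z\big[x^{\pm1},\,(x^j-1)^{-1}\;|\;j\ge1\big].$$
A rational number attached to each realization is called \textit{uniform} if there is one element of $R$ whose value at $x=|k|$ gives this number for all realizations.

\vspace{.1in}

\paragraph{\textbf{3.3.}} For $n\in\Z$ consider the tilting bundle and the subcategory
$$U_n=\bigoplus_{0\le\vec u\le\vec c}\O(\vec u-n\vec c),\qquad\cU_n=\{G\in\Coh(\X)\;|\;\Ext^1(U_n,G)=0\}.$$
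Everything in \textbf{3.1} applies to $(U_n,\cU_n)$ in place of $(T,\cT)$.

\begin{lem}\label{L:trunc}
For every $m\ge0$ there is an $n$ such that, in every realization, $\cU_n$ contains $\cT$ and all sheaves $G\in\cF$ with $\ell(G)\ge-m$.
\end{lem}

\begin{proof}
If $G$ is one of the sheaves in question, then all its quotients satisfy $\ell\ge-m$. For $G\in\cT$ this is because they lie in $\cT$, and for $G\in\cF$ because all subsheaves of $G$ satisfy $\ell\le0$.

Since the $\overline{T_i}$ span $K_0$, we have $\rk T>0$. By (\ref{E:twist}), the difference $\ell(\O(\vec v))-\lfloor\vec v\rfloor\rk T$ takes finitely many values. We may therefore choose $n$, depending only on $m$ and the numerical type, so that $\ell(\O(\vec v))<-m$ for all $\vec v\le\vec\omega+(1-n)\vec c$. If $G\notin\cU_n$, then (a) gives a nonzero map $G\to\O(\vec u-n\vec c+\vec\omega)$ with $\vec u\le\vec c$. By (b) its image is such a line bundle $\O(\vec v)$, a contradiction.
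\end{proof}

\section{Counting flags of sheaves}

\paragraph{\textbf{4.1.}} For $\xi\in\Ext^1(H,K)$ we fix an extension $0\to K\to X_\xi\to H\to0$ representing $\xi$. Its group of automorphisms inducing the identity on $K$ and $H$ is $\Hom(H,K)$. The following count will be used twice.

\begin{lem}\label{L:ext}
Fix the bottom exact row, an epimorphism $\kappa$ and a morphism $h$ in the diagram
$$\xymatrix{0\ar[r]&K\ar[r]\ar@{->>}[d]_{\kappa}&X_\xi\ar[r]\ar@{-->}[d]_{g}&H\ar[r]\ar[d]_{h}&0\\
0\ar[r]&K'\ar[r]&G'\ar[r]&H'\ar[r]&0.}$$
The number of pairs $(\xi,g)$ making the diagram commute is $|\Hom(H,K)|\,q^{-\langle H,\Ker\kappa\rangle}$.
\end{lem}

\begin{proof}
Let $\eta$ be the class of the bottom row. A map $g$ exists if and only if $\kappa_*\xi=h^*\eta$, and there are then $|\Hom(H,K')|$ choices for it. By heredity, $\kappa_*:\Ext^1(H,K)\to\Ext^1(H,K')$ is onto. The number of pairs is thus $|\Ext^1(H,K)|\,q^{\langle H,K'\rangle}=|\Hom(H,K)|\,q^{\langle H,K'\rangle-\langle H,K\rangle}$.
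\end{proof}

\paragraph{\textbf{4.2.}} Let $\ua=(\alpha_1,\ldots,\alpha_s)\in K_0^s$. A \textit{flag of type $\ua$} in a sheaf $G$ is a chain
$$0=G_1\subseteq G_2\subseteq\cdots\subseteq G_s\subseteq G,\qquad\overline{G/G_i}=\alpha_i.$$
Let $f_\ua(G)$ be the number of these flags. It vanishes unless $\overline G=\alpha_1$. If $\overline G=\alpha_1$ and $s>1$, then
\begin{equation}\label{E:flag}
f_\ua(G)=\sum_{E\subseteq G}f_{\ua'}(G/E),\qquad\text{where }\ua'=(\alpha_2,\ldots,\alpha_s).
\end{equation}

Fix $n$, and write $\cU=\cU_n$ and $\Gamma=\Gamma_{U_n}\simeq\N^r$. The monoid $\Gamma$ does not depend on the realization. By Lemma~\ref{L:tilt}, for $G\in\cU$ the number $f_\ua(G)$ is finite, and it is zero unless $\ua\in\Gamma^s$. For $\Q$-valued functions $\phi,\psi$ on isomorphism classes of sheaves, supported on $\cU$, put
$$V_\ua(\phi)=\sum_G\frac{\phi(G)f_\ua(G)}{|\Aut G|},\qquad(\phi\star\psi)(G)=\sum_{K\subseteq G}\phi(G/K)\psi(K).$$
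Here and below, sums over objects run over isomorphism classes. Both sums are finite, and $\phi\star\psi$ is supported on $\cU$. For a subcategory $\cC$ with characteristic function $\one_\cC$ we write $V_\ua(\cC)=\sum_{G\in\cC}f_\ua(G)/|\Aut G|$.

For quivers, the next formula was deduced by Fei \cite[Section~6]{F} from Green's theorem \cite{G}. It also follows directly from Lemma~\ref{L:ext}.

\begin{prop}\label{P:mult}
Put $\chi(\ua,\ub)=\sum_{i=1}^s\langle\alpha_i,\beta_i-\beta_{i+1}\rangle$, with $\beta_{s+1}=0$. Then
$$V_\ug(\phi\star\psi)=\sum_{\ua+\ub=\ug}q^{-\chi(\ua,\ub)}\,V_\ua(\phi)\,V_\ub(\psi),$$
where $\ua,\ub$ run over $\Gamma^s$.
\end{prop}

\begin{proof}
The group $\Aut G$ acts on the set of exact sequences $0\to K\to G\to H\to0$ with stabilizers $\Hom(H,K)$, and the orbits are the classes $\xi$ with $X_\xi\simeq G$. This gives Riedtmann's formula \cite{Ri} in the form
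$$V_\ug(\phi\star\psi)=\sum_{H,K\in\cU}\frac{\phi(H)\psi(K)}{|\Aut H||\Aut K|}\,I_\ug(H,K),\qquad I_\ug(H,K)=\frac1{|\Hom(H,K)|}\sum_{\xi\in\Ext^1(H,K)}f_\ug(X_\xi).$$
So it is enough to prove
\begin{equation}\label{E:I}
I_\ug(H,K)=\sum_{\ua+\ub=\ug}q^{-\chi(\ua,\ub)}f_\ua(H)f_\ub(K).
\end{equation}
We may assume $\overline H+\overline K=\gamma_1$, as otherwise both sides vanish. For $s=1$ both sides equal $q^{-\langle H,K\rangle}$.

Let $s>1$. A subsheaf $E\subseteq X_\xi$ determines the quotient $K'$ of $K$ by $K\cap E$, the quotient $H'$ of $H$ by the image of $E$, and the class $\eta\in\Ext^1(H',K')$ of $X_\xi/E$. The subsheaves $E$ giving a prescribed triple $(K',H',\eta)$ are the kernels of the maps $g:X_\xi\to X_\eta$ compatible with the projections $K\to K'$ and $H\to H'$. Each such $E$ is the kernel of exactly $|\Hom(H',K')|$ of these maps. Hence (\ref{E:flag}) and Lemma~\ref{L:ext} give
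$$I_\ug(H,K)=\sum_{H',K'}q^{-\langle\overline H,\overline K-\overline{K'}\rangle}I_{\ug'}(H',K'),$$
where $H'$ and $K'$ run over the quotients of $H$ and $K$ by all their subsheaves. Since $\chi(\ua,\ub)=\langle\alpha_1,\beta_1-\beta_2\rangle+\chi(\ua',\ub')$, formula (\ref{E:I}) follows from (\ref{E:flag}) by induction on $s$.
\end{proof}

\paragraph{\textbf{4.3.}} We come to the main step.

\begin{prop}\label{P:U}
For every $\ug\in\Gamma^s$, the number $V_\ug(\cU)$ is uniform.
\end{prop}

\begin{proof}
Let $L$ be one of the line bundles making up $U_n$, and let $e_L(G)=|\Epi(L,G)|$ be the number of epimorphisms $L\to G$. As $L\in\cU$, the function $e_L$ is supported on $\cU$. By definition,
$$V_\ub(e_L)=\big|\{L_1\subseteq\cdots\subseteq L_s\subseteq L\;|\;\overline{L_i}=\overline L-\beta_i\}\big|.$$
Each $L_i$ is zero or a line bundle, so it is determined up to isomorphism by its class. By (b), the number of subsheaves of $\O(\vec v)$ isomorphic to $\O(\vec u)$ is $1+q+\cdots+q^{\lfloor\vec v-\vec u\rfloor}$ if $\vec u\le\vec v$, and is zero otherwise. Choosing $L_s,L_{s-1},\ldots,L_1$ in turn, we see that $V_\ub(e_L)$ is uniform. Moreover $V_{\underline0}(e_L)=1$.

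For $G\in\cU$ we have $\Ext^1(L,G)=0$. Sorting the maps $L\to G$ by their image, we get
$$q^{\langle L,G\rangle}=|\Hom(L,G)|=(\one_\cU\star e_L)(G).$$
Apply Proposition~\ref{P:mult} and move the term $\ub=\underline0$ to the left:
\begin{equation}\label{E:rec}
\big(q^{\langle L,\gamma_1\rangle}-1\big)\,V_\ug(\cU)=\sum_{\substack{\ua+\ub=\ug\\ \ub\ne\underline0}}q^{-\chi(\ua,\ub)}\,V_\ua(\cU)\,V_\ub(e_L).
\end{equation}
We now use induction on $\ug\in\Gamma^s\simeq\N^{rs}$. If $\gamma_1=0$, only the zero sheaf contributes, and $V_\ug(\cU)$ is $1$ for $\ug=\underline0$ and $0$ otherwise. If $\gamma_1\ne0$, then one of its coordinates $\langle L,\gamma_1\rangle$ is positive, and (\ref{E:rec}) for this $L$ shows that $V_\ug(\cU)$ is uniform.
\end{proof}

\noindent\textbf{Example.} Take $\X=\mathbb P^1$, $n=0$, $s=1$, $L=\O(1)$ and $\gamma=\overline L$. Formula (\ref{E:rec}) reads $(q-1)V_\gamma(\cU)=1+\frac{q+1}{q(q-1)}$. This agrees with a direct count: the sheaves of class $\gamma$ in $\cU$ are $\O(1)$, with $q-1$ automorphisms, and the $q+1$ sheaves $\O\oplus\O_y$, $y\in\mathbb P^1(k)$, with $q(q-1)^2$ automorphisms each.

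\vspace{.1in}

\paragraph{\textbf{4.4.}} To pass from $\cU$ to $\cT$ and $\cF$ we use the torsion pair as in \cite[Section~4]{PS}. Recursions of this kind were used for quivers by Reineke \cite{Re}.

\begin{prop}\label{P:TF}
For every $\ug\in K_0^s$, the numbers $V_\ug(\cT)$ and $V_\ug(\cF)$ are uniform.
\end{prop}

\begin{proof}
Choose $n$ by Lemma~\ref{L:trunc} with $m=|\ell(\gamma_1)|$, and put $\cF'=\cF\cap\cU$. Then $\cT\subseteq\cU$ and $V_\ug(\cF)=V_\ug(\cF')$. Keeping $n$ fixed, we show by induction that $V_\ug(\cT)$ and $V_\ug(\cF')$ are uniform for all $\ug\in\Gamma^s$; they vanish for all other $\ug$. Both equal $1$ when $\ug=\underline0$. By Lemma~\ref{L:tilt} ii) we have $\one_\cU=\one_{\cF'}\star\one_\cT$, so for $\ug\ne\underline0$
$$V_\ug(\cF')+V_\ug(\cT)=V_\ug(\cU)-\sum_{\substack{\ua+\ub=\ug\\ \ua,\ub\ne\underline0}}q^{-\chi(\ua,\ub)}\,V_\ua(\cF')\,V_\ub(\cT).$$
The right-hand side is uniform, by Proposition~\ref{P:U} and induction. By Lemma~\ref{L:tilt} i), the first term on the left vanishes in all realizations if $\ell(\gamma_1)\ge0$, and the second does if $\ell(\gamma_1)\le0$. Hence both are uniform.
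\end{proof}

\section{Kac polynomials}

\paragraph{\textbf{5.1.}} For a sheaf or module $M$, let $\nu(M)$ be the number of nilpotent endomorphisms of $M$ divided by $|\Aut M|$. For $\cC=\cT$ or $\cF$, let $N_\gamma(\cC)$ be the sum of the $\nu(G)$ over all $G\in\cC$ of class $\gamma$. Equivalently, $N_\gamma(\cC)$ counts the pairs $(G,\theta)$ with $G\in\cC$ of class $\gamma$ and $\theta$ nilpotent, with weights $1/|\Aut(G,\theta)|$. The passage from such pairs to flags is due to Schiffmann \cite[Section~3]{S}; we use the induction of \cite[Prop.~5.1]{MS}.

\begin{prop}\label{P:nil}
The numbers $N_\gamma(\cT)$ and $N_\gamma(\cF)$ are uniform.
\end{prop}

\begin{proof}
Say that $(G,\theta)$ has type $\ua\in K_0^s$ if $\theta^s=0$ and $\theta^{i-1}G/\theta^iG$ has class $\alpha_i$ for $1\le i\le s$. These sheaves are all quotients of $G/\theta G$, so $G\in\cT$ if and only if $G/\theta G\in\cT$. For $H\in\cT$ of class $\alpha_1$, let $w_\ua(H)$ be the weighted number of pairs of type $\ua$ with $G/\theta G\simeq H$. We claim that
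\begin{equation}\label{E:w}
w_\ua(H)=q^{-\sum_{i<s}\langle\alpha_i,\alpha_{i+1}\rangle}\,\frac{f_\ua(H)}{|\Aut H|}.
\end{equation}
This is clear for $s=1$. For $s>1$, fix a pair $(K,\vartheta)$ of type $\ua'$. To give a pair $(G,\theta)$ together with isomorphisms $(\theta G,\theta|_{\theta G})\simeq(K,\vartheta)$ and $G/\theta G\simeq H$ is to give an extension $0\to K\to G\to H\to0$ and an epimorphism $g:G\to K$ extending $\vartheta$. A map $g$ extending $\vartheta$ is onto exactly when the induced map $h:H\to K/\vartheta K$ is onto. For each epimorphism $h$, apply Lemma~\ref{L:ext} to the bottom row
$$0\to\vartheta K\to K\to K/\vartheta K\to0$$
with $\kappa=\vartheta:K\to\vartheta K$. Since $\Ker\vartheta$ has class $\alpha_2$, and each extension has $|\Hom(H,K)|$ automorphisms, the weighted number of the above data is $q^{-\langle\alpha_1,\alpha_2\rangle}|\Epi(H,K/\vartheta K)|$. Forgetting the two isomorphisms divides this by $|\Aut H||\Aut(K,\vartheta)|$. Summing over $(K,\vartheta)$, we obtain
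$$w_\ua(H)=\frac{q^{-\langle\alpha_1,\alpha_2\rangle}}{|\Aut H|}\sum_{H'\in\cT,\ \overline{H'}=\alpha_2}|\Epi(H,H')|\,w_{\ua'}(H').$$
There are $|\Epi(H,H')|/|\Aut H'|$ subsheaves of $H$ with quotient isomorphic to $H'$, so (\ref{E:w}) follows from (\ref{E:flag}) by induction.

Now fix $s>|\ell(\gamma)|$. A sheaf $G\in\cT$ of class $\gamma$ is a $C$-module of total dimension less than $s$, so its nilpotent endomorphisms satisfy $\theta^s=0$. Therefore
$$N_\gamma(\cT)=\sum_{\substack{\alpha_1+\cdots+\alpha_s=\gamma\\ \alpha_i\in\Gamma_T}}q^{-\sum_{i<s}\langle\alpha_i,\alpha_{i+1}\rangle}\,V_\ua(\cT).$$
The same argument applies to $\cF$ in the opposite category of $\Coh(\X)$. That category is again hereditary, its Euler form is the transposed one, and in it $\cF$ is closed under quotients and extensions. A flag of type $\ua$ there is a chain of sheaves $H=H_1\supseteq\cdots\supseteq H_s$ with $\overline{H_i}=\alpha_i$. Hence
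$$N_\gamma(\cF)=\sum_{\substack{\alpha_1+\cdots+\alpha_s=\gamma\\ \alpha_i\in-\Gamma_T}}q^{-\sum_{i<s}\langle\alpha_{i+1},\alpha_i\rangle}\,V_{(\alpha_1,\,\alpha_1-\alpha_s,\,\ldots,\,\alpha_1-\alpha_2)}(\cF).$$
Both sums run over finite sets which do not depend on the realization, and we conclude by Proposition~\ref{P:TF}.
\end{proof}

\paragraph{\textbf{5.2.}} For $\bd\in\Gamma_T$, let $a_\bd(l)$ be the number of isomorphism classes of absolutely indecomposable $C\otimes l$-modules of class $\bd$. The following identity, in the power series ring $\Q[[z^\bd]]_{\bd\in\Gamma_T}$, is a form of the Krull--Schmidt theorem. Its proof is that of \cite[Section~2]{S}; compare \cite{Hua}.

\begin{prop}\label{P:KS}
We have
$$\Big(\sum_{\alpha\in\Gamma_T}N_\alpha(\cT)z^\alpha\Big)\Big(\sum_{\beta\in\Gamma_T}N_{-\beta}(\cF)z^\beta\Big)=\exp\Big(\sum_{\bd\ne0}\sum_{j\ge1}\frac{a_\bd(\F_{q^j})}{j(q^j-1)}z^{j\bd}\Big).$$
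\end{prop}

\begin{proof}
For an indecomposable $C$-module $I$, write $\End(I)/\mathrm{rad}=\F_{q^{e_I}}$. If $M=\bigoplus_II^{m_I}$, then $\End(M)/\mathrm{rad}=\prod_I\mathrm{Mat}_{m_I}(\F_{q^{e_I}})$, and both nilpotency and invertibility can be tested in this quotient. There are $Q^{m(m-1)}$ nilpotent matrices in $\mathrm{Mat}_m(\F_Q)$ (see \cite{FH}), and Euler's identity gives
$$\sum_{m\ge0}\frac{Q^{m(m-1)}}{|GL_m(\F_Q)|}\,y^m=\sum_{m\ge0}\frac{(y/Q)^m}{(1-Q^{-1})\cdots(1-Q^{-m})}=\exp\Big(\sum_{i\ge1}\frac{y^i}{i(Q^i-1)}\Big).$$
By Lemma~\ref{L:tilt} i), each $I$ lies in exactly one of $\cT$ and $\cF[1]$. The left-hand side of the proposition is therefore
\begin{equation}\label{E:prodI}
\exp\Big(\sum_I\sum_{i\ge1}\frac{z^{i\overline I}}{i(q^{ie_I}-1)}\Big).
\end{equation}
We now use Galois descent over finite fields (see \cite{K}, or \cite[Sections~3--4]{Mo}). The module $I\otimes\overline k$ is the direct sum of the $e_I$ members of a Frobenius orbit of indecomposables, and every orbit arises from exactly one $I$. The absolutely indecomposable modules over $\F_{q^j}$ correspond to the members of the orbits whose size divides $j$. Thus every $\overline I$ is divisible by $e_I$, and
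$$a_\bd(\F_{q^j})=\sum_{e|j}e\,\big|\{I\;|\;e_I=e,\ \overline I=e\bd\}\big|.$$
It remains to put $j=ie_I$ in (\ref{E:prodI}).
\end{proof}

\paragraph{\textbf{5.3.}} \textit{Proof of Theorem~\ref{T:main}.} Uniqueness is clear, and so is the case $\bd=0$. By Proposition~\ref{P:nil}, there is a series $\Phi(x,z)$, with coefficients in $R$ and constant term $1$, whose value at $x=q$ is the left-hand side of Proposition~\ref{P:KS} in every realization. Define $A_\bd\in R\otimes\Q$, recursively on $\ell(\bd)$, by
\begin{equation}\label{E:def}
\log\Phi(x,z)=\sum_{\bd\ne0}\sum_{j\ge1}\frac{A_\bd(x^j)}{j(x^j-1)}z^{j\bd}.
\end{equation}
Realizations are stable under finite field extensions, by \textbf{3.2}. Comparing (\ref{E:def}) with Proposition~\ref{P:KS}, we get by induction on $\ell(\bd)$ that $a_\bd(k)=A_\bd(|k|)$ in every realization.

In particular, the rational function $A_\bd$ takes integer values at all the $q^j$. Write it as the sum of a polynomial in $\Q[x]$ and a rational function $\epsilon$ vanishing at infinity. The numbers $\epsilon(q^j)$ have bounded denominators and tend to zero. So almost all of them vanish, $\epsilon=0$, and $A_\bd\in\Q[x]$.

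Expand $A_\bd(x)/(1-x)=\sum_{i\ge0}b_{\bd,i}x^i$. Then (\ref{E:def}) becomes the infinite product
$$\Phi(x,z)=\prod_{\bd\ne0}\prod_{i\ge0}(1-x^iz^\bd)^{b_{\bd,i}}.$$
Assume that the $b_{\bd',i}$ are integers whenever $\ell(\bd')<\ell(\bd)$. The coefficient of $z^\bd$ on the right is then $-\sum_ib_{\bd,i}x^i$ plus an element of $\Z[[x]]$. On the left it lies in $R\subset\Z((x))$. By induction all the $b_{\bd,i}$ are integers, and hence $A_\bd\in\Z[x]$.

Finally, $A_{\bd,C}:=A_\bd$ was constructed from the numerical type alone, and by \textbf{3.2} this is determined by the combinatorial type. \qed

\section{Volumes of the stacks of representations}

The same count recovers the result of \cite[Section~6]{PS} on the volume $\vol(\mathbf{Rep}_\bd\,C)=\sum_{\overline M=\bd}1/|\Aut M|$ of the stack of $C$-modules of class $\bd$.

\begin{theo}
For every $\bd\in\Gamma_T$, the number $\vol(\mathbf{Rep}_\bd\,C)$ is the value at $x=|k|$ of an element of $R$ which depends only on $\bd$ and the combinatorial type of $C$.
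\end{theo}

\begin{proof}
Write $M=G\oplus H[1]$, with $G\in\cT$ of class $\alpha$ and $H\in\cF$ of class $-\beta$. We have $\Hom(H[1],G)=0$. Since $\Hom(G,H)=0$, the space $\Hom(G,H[1])=\Ext^1(G,H)$ has dimension $\langle\alpha,\beta\rangle$. Hence $|\Aut M|=q^{\langle\alpha,\beta\rangle}|\Aut G||\Aut H|$, and
$$\vol(\mathbf{Rep}_\bd\,C)=\sum_{\substack{\alpha+\beta=\bd\\ \alpha,\beta\in\Gamma_T}}q^{-\langle\alpha,\beta\rangle}\,V_\alpha(\cT)\,V_{-\beta}(\cF).$$
This is uniform by Proposition~\ref{P:TF} with $s=1$.
\end{proof}

\end{document}
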